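\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\chit}{\chi_{\rm top}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Normalized Hodge Numbers and Semismallness via Hyperplane Sections and Cycle Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Cerbo and Lombardi characterized the semismallness of the Albanese map by the growth of Hodge numbers along a tower of abelian covers. We give a short proof of both directions of their theorem from classical Hodge theory and the Artin--Grothendieck vanishing theorem. The upper bounds come from the Euler characteristic of a smooth complete intersection. The converse comes from the cohomology class of a subvariety contracted by the Albanese map, and it needs no assumption on the irregularity. The argument applies to every value of the defect of semismallness.
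\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

The Betti numbers of a finite cover of a compact manifold are at most a constant times the degree of the cover, and one would like to know when they grow more slowly. For locally symmetric spaces this question goes back to DeGeorge and Wallach \cite{DW}. For the covers of a projective variety induced by its Albanese torus, Di Cerbo and Lombardi \cite{DL} showed that the answer is governed by the dimensions of the fibers of the Albanese map. The purpose of this paper is to prove their theorem by classical means.

Let $X$ be a smooth complex projective variety of dimension $n$, with Albanese map $a\colon X\to A=\Alb(X)$, and set $g=\dim A$. For $d\geq 1$, multiplication by $d$ on $A$ induces an \'etale cover $\varphi_d$ of degree $d^{2g}$ through the cartesian square
\[
\xymatrix@=32pt{
X_d \ar[d]_{\varphi_d} \ar[r]^{a_d} & A \ar[d]^{\mu_d}\\
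X \ar[r]^{a} & A.}
\]
Let $V_l\subset a(X)$ be the closed set of points whose fiber has dimension at least $l$. The \emph{defect of semismallness} of $a$ is the non-negative integer
\begin{equation}\label{defect}
\delta(a)\;=\;\max\{\,2l+\dim V_l-n \;|\; l\geq 0,\ V_l\neq\emptyset\,\},
\end{equation}
and $a$ is \emph{semismall} if $\delta(a)=0$. The following is \cite[Theorem 1.1]{DL}, except that the ``if'' part is stated there under the additional hypothesis $g>n$.

\begin{thm}[Di Cerbo--Lombardi]\label{main1}
The Albanese map of $X$ is semismall if and only if for every $(p,q)\in[0,n]^2$ there is a constant $B(p,q)>0$ such that
\begin{equation}\label{hodgebound}
\frac{h^{p,q}(X_d)}{\deg\varphi_d}\;\leq\;B(p,q)\,d^{-2|n-p-q|}\quad\mbox{for all}\quad d\geq 1.
\end{equation}
In this case
\begin{equation}\label{hodgelimit}
\lim_{d\to\infty}\frac{h^{p,q}(X_d)}{\deg\varphi_d}\;=\;(-1)^q\,\chi(\Omega_X^p)\quad\mbox{whenever}\quad p+q=n.
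\end{equation}
\end{thm}

We obtain it, together with its extension to arbitrary defect \cite[Theorem 4.3]{DL}, from a two-sided estimate for Betti numbers.

\begin{thm}\label{main2}
Set $\delta=\delta(a)$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that $b_k(X_d)\leq C\,d^{2(g-|n-k|+\delta)}$ for all $k$ and all $d\geq 1$.
\item[(ii)] There is an integer $k\in[0,n-\delta]$ such that $b_k(X_d)\geq d^{2(g-|n-k|+\delta)}$ for all $d\geq 1$.
\end{itemize}
\end{thm}

The proof in \cite{DL} rests on two substantial results. One is the generic Nakano vanishing theorem of Popa and Schnell \cite{PS}, including its sharpness, which is proved with mixed Hodge modules, the decomposition theorem and the Fourier--Mukai transform. The other is the description of the non-vanishing loci as finite unions of torsion translates of subtori \cite{GL2,Ara,Sim}. Bhatt, Schnell and Scholze \cite{BSS} gave a topological proof of the codimension estimates for such loci, which uses the Hard Lefschetz theorem for semisimple perverse sheaves. None of these results is used here. Apart from textbook facts such as Bertini's theorem, Poincar\'e duality and Riemann--Roch, we need only the two classical theorems recalled in Section \ref{secprelim}.

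The closest work to part (i) is the recent paper of Roy Choudhury and Shuddhodan \cite[Theorem 1.2]{RS}. They prove that $\dim H^i(A,\mu_d^*P)=O(d^{2(g-|i|)})$ for every perverse $\mathbb F_\ell$-sheaf $P$ on an abelian variety, in any characteristic not dividing $\ell d$. This is much more general than what we need, and it implies (i). Adapting an argument of Katz \cite{Katz}, they reduce to the Euler characteristics of linear sections, which they estimate with T.~Saito's theory of characteristic cycles. Section \ref{secupper} follows the same scheme, and we claim no novelty for it. The simplification is that we cut the smooth variety $X_d$ rather than a sheaf on $A$. The section is then smooth, only its middle Betti number is unknown, and its Euler characteristic is read off from the adjunction formula. The device of keeping the polarization fixed on the source of $\mu_d$ is familiar from Pardini's proof of the Severi inequality \cite{Par}.

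Upper bounds of this kind do not give the converse. The earlier route to it passes through the sharpness of the codimension estimates (\emph{cf}.\ \cite{PS,LMW}) and the existence of torsion points on the non-vanishing loci. In Section \ref{seclower} we start instead from the class of a subvariety on which the maximum in \eqref{defect} is attained. It yields a non-zero class of degree at most $n-\delta$ that is killed by every holomorphic $1$-form, and such a class forces cohomology in all the covers $X_d$. We have not found this use of cycle classes in the literature. Its model is an argument of Lazarsfeld and Popa \cite[Proposition 1.2]{LP}, in which a class in $H^\bullet(X,\sO_X)$ detects the dimension of $a(X)$. The remaining steps are short forms of known arguments; we prove them in full and credit them where they occur.

Theorem \ref{main1} is deduced in Section \ref{seclimits}. For completeness, Section \ref{secl2} records a direct proof, by standard Fourier analysis, of the computation of $L^2$-Betti numbers in \cite[Theorem 1.3]{DL}.

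\section{Hyperplane Sections and the Defect of Semismallness}\label{secprelim}

Cohomology is taken with complex coefficients in the classical topology. We use the following two theorems; see \cite[Theorem 3.1.13]{Laz} for the first, and \cite{DGMS} or \cite[Proposition 6.17]{Voi} for the second.

\begin{thm}[Artin--Grothendieck]\label{artin}
If $\sF$ is a constructible sheaf on a complex affine algebraic set $V$, then $H^p(V,\sF)=0$ for $p>\dim V$.
\end{thm}

\begin{thm}[$\partial\dbar$-Lemma]\label{ddbar}
On a compact K\"ahler manifold, let $\alpha$ be a form with $\partial\alpha=\dbar\alpha=0$. If $\alpha$ is exact, $\partial$-exact or $\dbar$-exact, then it is $\partial\dbar$-exact.
\end{thm}

For a morphism $f\colon Y\to\PP^r$ from a smooth projective scheme of pure dimension $m$, define $V_l(f)$ and $\delta(f)$ as in \eqref{defect}, with $m$ in place of $n$. Finite morphisms have defect zero. The next lemma is the well-known Lefschetz theorem for maps with large fibers (\emph{cf}.\ \cite[Part II]{GM}).

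\begin{lem}\label{lefschetz}
Suppose that $\delta(f)\leq\delta<m$, and let $D=f^{-1}(H)$ for a general hyperplane $H$. Then $D$ is a smooth divisor, $\delta(f|_D)\leq\delta$, and
\[
H^j(Y,D)\;=\;0\quad\mbox{for}\quad j<m-\delta.
\]
\end{lem}

\begin{proof}
Smoothness is Bertini's theorem. We have $V_l(f|_D)=V_l(f)\cap H$, and $H$ contains no component of any $V_l(f)$, so $\delta(f|_D)\leq\delta$.

The constructible sheaf $R^qf_*\C$ has stalks $H^q(f^{-1}(y))$. It is therefore supported on $V_{\lceil q/2\rceil}(f)$, which has dimension at most $m+\delta-q$. By Theorem \ref{artin},
\[
H^p(\PP^r\setminus H,\,R^qf_*\C)\;=\;0\quad\mbox{for}\quad p+q>m+\delta.
\]
The Leray spectral sequence gives $H^i(Y\setminus D)=0$ for $i>m+\delta$. Finally, $H^j(Y,D)=H^j_c(Y\setminus D)$ is dual to $H^{2m-j}(Y\setminus D)$.
\end{proof}

\section{Upper Bounds for Betti Numbers}\label{secupper}

Fix projective embeddings of $A$ and $X$, with hyperplane classes $\lambda\in H^2(A)$ and $\eta\in H^2(X)$, and put $h=a^*\lambda$. Since $\mu_d^*$ acts on $H^2(A)=\wedge^2H^1(A)$ as multiplication by $d^2$, we have
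\begin{equation}\label{scaling}
a_d^*\lambda\;=\;d^{-2}\,\varphi_d^*h.
\end{equation}
Moreover $\delta(a_d)=\delta(a)$, because $V_l(a_d)=\mu_d^{-1}(V_l)$.

\begin{proof}[Proof of Theorem \ref{main2} (i)]
By Poincar\'e duality we may assume $k\leq n$. Lifting a triangulation of $X$ shows that $b_k(X_d)=O(d^{2g})$, which settles the case $k\geq n-\delta$. For $0\leq k<n-\delta$ we put $e=n-\delta-k$ and prove $b_k(X_d)=O(d^{2(g-e)})$ by induction on $k$.

Cut $X_d$ successively by $e$ general hyperplanes pulled back by $a_d$, and then by $\delta$ general hyperplanes pulled back by the finite map $\varphi_d$. The result is a smooth $Y\subset X_d$ of pure dimension $k$. In each of the first $e$ cuts the ambient dimension exceeds $k+\delta$ and the defect is at most $\delta$. In each of the remaining cuts the ambient dimension exceeds $k$ and the defect is zero. By Lemma \ref{lefschetz}, the restriction $H^j(X_d)\to H^j(Y)$ is thus bijective for $j<k$ and injective for $j=k$. Poincar\'e duality on $Y$ now gives
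\begin{equation}\label{recursion}
b_k(X_d)\;\leq\;b_k(Y)\;\leq\;|\chit(Y)|+2\sum_{j<k}b_j(X_d).
\end{equation}
The sum is $O(d^{2(g-e)})$ by induction. By the Gauss--Bonnet and adjunction formulas, together with \eqref{scaling} and $T_{X_d}=\varphi_d^*T_X$,
\begin{align*}
\chit(Y)&\;=\;\int_{X_d}c(T_{X_d})\Big(\frac{a_d^*\lambda}{1+a_d^*\lambda}\Big)^{e}\Big(\frac{\varphi_d^*\eta}{1+\varphi_d^*\eta}\Big)^{\delta}\\
&\;=\;d^{2(g-e)}\int_X c(T_X)\Big(\frac{h}{1+d^{-2}h}\Big)^{e}\Big(\frac{\eta}{1+\eta}\Big)^{\delta}.
\end{align*}
The last integral is a fixed polynomial in $d^{-2}$, so it is bounded for $d\geq1$. Hence \eqref{recursion} completes the induction.
\end{proof}

\section{Lower Bounds for Betti Numbers}\label{seclower}

Write $A=\C^g/\Lambda$ and $W=H^0(A,\Omega_A^1)$. We regard the elements of $W$ both as linear forms on $\C^g$ and, by pull-back, as closed holomorphic $1$-forms on $X$. Each $\omega\in W$ makes $H^\bullet(X)$ into a complex with differential $\omega\wedge$, and we set
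\[
R^k\;=\;\big\{\,\omega\in W\;\big|\;H^k\big(H^\bullet(X),\omega\wedge\big)\neq0\,\big\}.
\]
This is a Zariski closed cone in $W$. We first show that some $R^k$ is large, and then that $\dim R^k$ bounds the growth of $b_k(X_d)$ from below.

\subsection{The Class of a Contracted Subvariety}

\begin{lem}\label{cycle}
There is a non-zero class $\xi\in H^\bullet(X)$ of degree at most $n-\delta$ such that $\omega\wedge\xi=0$ for all $\omega\in W$.
\end{lem}

\begin{proof}
Choose $l$ attaining the maximum in \eqref{defect} and put $r=\dim V_l$, so that $2l+r=n+\delta$. Some irreducible component $Z$ of $a^{-1}(V_l)$ has dimension at least $l+r$. Its class $[Z]$ is non-zero, since $Z$ has positive degree.

As $\dim a(Z)\leq r$, any product of $r+1$ elements of $W$ vanishes as a form on the smooth locus of $Z$. By Poincar\'e duality, such a product annihilates $[Z]$. Let $\xi=\omega_1\wedge\cdots\wedge\omega_i\wedge[Z]$ be a non-zero product with $\omega_1,\dots,\omega_i\in W$ and $i\geq0$ maximal. Then $W$ annihilates $\xi$, and
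\[
\deg\xi\;\leq\;r+2(n-l-r)\;=\;n-\delta.\qedhere
\]
\end{proof}

The next proof begins as in \cite[Proposition 1.2]{LP}, and continues with a form of the acyclicity lemma of Peskine and Szpiro \cite{PSz}.

\begin{lem}\label{large}
There is $k\in[0,n-\delta]$ such that $R^k\neq\emptyset$ and $\dim R^k\geq g-(n-k)+\delta$.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_g$ be a basis of $W$, and let $S=\C[z_1,\dots,z_g]$ be the coordinate ring of $W$. Consider the complex $K=H^\bullet(X)\otimes S$ with differential $\sum z_i\,\omega_i\wedge$. Its fiber at $\omega\in W$ is $(H^\bullet(X),\omega\wedge)$. For $\xi$ as in Lemma \ref{cycle}, the element $\xi\otimes1$ is a cocycle. It is not a coboundary, because coboundaries vanish at $z=0$. So the least $j$ with $H^j(K)\neq0$ satisfies $j\leq n-\delta$.

Let $\fp$ be a minimal prime of the support of $H^j(K)$, and let $t$ be its height. Choose a regular system of parameters $x_1,\dots,x_t$ of $S_\fp$, and set $K_i=K_\fp/(x_1,\dots,x_i)K_\fp$. We claim that the lowest non-zero cohomology module of $K_i$ lies in degree $j-i$ and has finite length. This holds for $i=0$. If it holds for some $i<t$, then the exact sequence
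\[
0\longrightarrow K_i\xrightarrow{\;x_{i+1}\;}K_i\longrightarrow K_{i+1}\longrightarrow0
\]
shows that $K_{i+1}$ has no cohomology below degree $j-i-1$. It also identifies $H^{j-i-1}(K_{i+1})$ with the kernel of $x_{i+1}$ on $H^{j-i}(K_i)$. This kernel is non-zero, since $x_{i+1}$ acts nilpotently on a module of finite length. The claim follows.

Put $k=j-t$. The complex $K_t$ is the fiber of $K$ at the generic point of $V(\fp)$, and $H^k(K_t)\neq0$. Thus $k\geq0$, and $V(\fp)\subset R^k$ by semicontinuity. Finally, $\dim V(\fp)=g-j+k\geq g-(n-k)+\delta$.
\end{proof}

\subsection{From One-Forms to Finite Covers}

For a character $\rho\colon\Lambda\to\C^*$, let $\C_\rho$ be the pull-back to $X$ of the local system on $A$ with monodromy $\rho$. For $\omega\in W$ set $\rho_\omega(\gamma)=e^{-\omega(\gamma)}$. The next lemma is in essence due to Green and Lazarsfeld \cite[Section 3]{GL1}; the proof is the formality argument of \cite{DGMS}.

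\begin{lem}\label{formal}
For all $\omega\in W$ we have $H^k(X,\C_{\rho_\omega})\simeq H^k(H^\bullet(X),\omega\wedge)$.
\end{lem}

\begin{proof}
The left side is the cohomology of the complex $E$ of smooth forms on $X$ with differential $\nabla=\partial+\dbar+\omega\wedge$. Since $\partial$ anticommutes with $\nabla$, both $\ker\partial$ and $\im\partial$ are subcomplexes, and $E/\ker\partial\simeq\im\partial$ up to shift and sign.

Now $(\im\partial,\nabla)$ is the total complex of a bounded double complex with differentials $\dbar$ and $\omega\wedge$. It is exact for $\dbar$ by Theorem \ref{ddbar}, hence acyclic. Therefore both maps in
\[
E\;\longleftarrow\;\ker\partial\;\longrightarrow\;\ker\partial/\im\partial
\]
are quasi-isomorphisms. By Hodge theory and Theorem \ref{ddbar}, the algebras $\ker\partial/\im\partial$ and $H^\bullet(X)$ are both identified with $(\ker\partial\cap\ker\dbar)/\im\partial\dbar$. On a form killed by $\partial$ and $\dbar$, the operator $\nabla$ is $\omega\wedge$.
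\end{proof}

The last step exponentiates a line in $R^k$ to a subtorus, an idea that goes back to \cite{GL2,Ara}. The subtorus contains the trivial character, so its torsion points are easy to count.

\begin{lem}\label{count}
If $R^k$ is non-empty of dimension $s$, then $b_k(X_d)\geq d^{2s}$ for all $d\geq1$.
\end{lem}

\begin{proof}
Suppose that the period group $\omega(\Lambda)\subset\C$ of a form $\omega\in W$ has rank less than $2s$. Then $\omega$ vanishes on a subgroup of $\Lambda$ of rank greater than $2(g-s)$, whose complex span has dimension greater than $g-s$. Such forms therefore lie in countably many linear subspaces of dimension less than $s$, and these cannot cover $R^k$. So we may fix $\omega\in R^k$ whose period group $\Pi=\omega(\Lambda)$ has rank $u\geq2s$.

Consider the subtorus $T=\Hom(\Pi,\C^*)\simeq(\C^*)^u$ of $\Hom(\Lambda,\C^*)$, and set
\[
\Sigma\;=\;\{\,\rho\in T\;|\;H^k(X,\C_\rho)\neq0\,\}.
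\]
The set $\Sigma$ is Zariski closed, since a triangulation of $X$ computes $H^\bullet(X,\C_\rho)$ by matrices whose entries are regular functions of $\rho$. By Lemma \ref{formal}, it contains $\rho_{z\omega}$ for all $z\in\C^*$. A non-zero regular function on $T$ takes at $\rho_{z\omega}$ the value $\sum_{\pi\in\Pi}c_\pi e^{-z\pi}$, a finite sum with some $c_\pi\neq0$. By linear independence of exponentials, this does not vanish for all $z\in\C^*$. Hence $\Sigma=T$.

Finally, $\varphi_{d*}\C$ is the direct sum of the $\C_\rho$ over all $\rho\in\Hom(\Lambda,\C^*)$ with $\rho^d=1$. Exactly $d^u$ of these characters lie in $T$, and each contributes to $H^k(X_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
Apply Lemma \ref{count} to the integer $k$ of Lemma \ref{large}.
\end{proof}

\section{Limits of Normalized Hodge Numbers}\label{seclimits}

It remains to pass from Betti numbers to Hodge numbers. We do so for every value of the defect.

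\begin{cor}\label{cordefect}
Let $N\geq0$ be an integer. Then $\delta(a)\leq N$ if and only if
\[
\frac{h^{p,q}(X_d)}{\deg\varphi_d}\;=\;O\big(d^{-2(|n-p-q|-N)}\big)\quad\mbox{for all}\quad(p,q)\in[0,n]^2.
\]
\end{cor}

\begin{proof}
By the Hodge decomposition, these bounds are equivalent to $b_k(X_d)=O(d^{2(g-|n-k|+N)})$ for all $k$. They hold if $\delta(a)\leq N$ by Theorem \ref{main2} (i), and they fail if $\delta(a)>N$ by Theorem \ref{main2} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The equivalence is the case $N=0$ of Corollary \ref{cordefect}. By Riemann--Roch,
\[
\sum_{q=0}^n(-1)^q\,\frac{h^{p,q}(X_d)}{\deg\varphi_d}\;=\;\frac{\chi(\varphi_d^*\Omega_X^p)}{\deg\varphi_d}\;=\;\chi(\Omega_X^p).
\]
If \eqref{hodgebound} holds, the terms with $q\neq n-p$ are $O(d^{-2})$. This gives \eqref{hodgelimit}.
\end{proof}

The same computation with $\chit$ shows that $b_n(X_d)/\deg\varphi_d$ tends to $(-1)^n\chit(X)$ when $a$ is semismall. With Theorem \ref{main2} (i), this recovers \cite[Corollary 1.2]{DL}.

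\section{An Application to $L^2$-Betti Numbers}\label{secl2}

Let $\overline X=X\times_A\C^g$, a cover of $X$ with group $\Lambda$. In the terminology of \cite{DL}, $X$ satisfies the \emph{weak generic Nakano vanishing theorem} if, whenever $p+q\neq n$, the group $H^q(X,\Omega_X^p\otimes\alpha)$ vanishes for some $\alpha\in\Pic^0(X)$.

This holds when $a$ is semismall. Indeed, $h^{p,q}(X_d)$ is the sum of $h^q(X,\Omega_X^p\otimes\alpha)$ over the $d^{2g}$ points $\alpha$ of order dividing $d$. By \eqref{hodgebound}, some summand is zero for $p+q\neq n$ and $d$ large.

\begin{thm}[Di Cerbo--Lombardi]
If $X$ satisfies the weak generic Nakano vanishing theorem, then $b_k^{(2)}(\overline X)=0$ for $k\neq n$, and $b_n^{(2)}(\overline X)=(-1)^n\chit(X)$.
\end{thm}

\begin{proof}
The $L^2$-Betti numbers can be computed from a triangulation of $X$ \cite[Chapter 1]{Luck}. Let $U=\Hom(\Lambda,S^1)$, with its Haar probability measure. The Fourier transform turns the $\ell^2$-cochain complex of $\overline X$ into the family of cochain complexes of the $\C_\rho$, $\rho\in U$, so that
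\[
b_k^{(2)}(\overline X)\;=\;\int_U\dim H^k(X,\C_\rho)\,\mathrm d\rho.
\]
The map $\rho\mapsto\alpha_\rho=\C_\rho\otimes\sO_X$ is an isomorphism of real Lie groups $U\simeq\Pic^0(X)$, and the Hodge decomposition for unitary local systems reads
\[
H^k(X,\C_\rho)\;\simeq\;\bigoplus_{p+q=k}H^q(X,\Omega_X^p\otimes\alpha_\rho).
\]
For $k\neq n$, the hypothesis and semicontinuity show that the right side vanishes outside a proper algebraic subset of $\Pic^0(X)$, hence almost everywhere. The case $k=n$ follows, because every $\C_\rho$ has Euler characteristic $\chit(X)$.
\end{proof}

\end{document}
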